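\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Second order estimates for subsolutions]{A short proof of second order $L_p$ estimates for subsolutions of Pucci equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $W^2_\delta$ and $W^{2,1}_\delta$ estimates of Dong and Kitano for subsolutions of Pucci equations with forcing terms. It consists of the area formula for a map close to the identity, followed by one integration. No barrier, covering lemma, envelope, or iteration is needed, and the estimates hold in the whole ball or cylinder. We also derive their $L_1$ estimates by testing against a single cutoff function.
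\end{abstract}

\maketitle

\section{Introduction}

This note concerns the elliptic and parabolic inequalities
\[
-\P^{\pm}(D^2u)\le f\quad\text{and}\quad v_t-\P^{\pm}(D^2v)\le f.
\]
Here $0<\lambda\le\Lambda$ are fixed, and the Pucci operators act on a symmetric matrix $X$ by
\[
\P^+(X)=\Lambda\Tr X^+-\lambda\Tr X^-,\qquad
\P^-(X)=\lambda\Tr X^+-\Lambda\Tr X^-.
\]

Dong and Kitano \cite{DK} showed that such a one-sided condition controls the whole Hessian. In the elliptic case, their two main estimates are the following.
\begin{itemize}
\item[(1)] There is $\delta\in(0,1)$ such that $-\P^+(D^2u)\le f$ in $B_1\subset\R^n$ implies
\[
\|D^2u\|_{L_\delta(B_{1/2})}\le C\big(\|f\|_{L_n(B_1)}+\|u\|_{L_\infty(B_1)}\big).
\]
\item[(2)] When $\lambda<\Lambda$, the inequality $-\P^-(D^2u)\le f$ in $B_1$ implies
\[
\|D^2u\|_{L_1(B_{1/2})}\le C\big(\|f\|_{L_1(B_1)}+\|u\|_{L_1(B_1)}\big).
\]
\end{itemize}
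We give short proofs of both estimates and of their parabolic counterparts, under the same hypotheses as in \cite{DK}. See Theorems \ref{te}, \ref{tp}, and \ref{tl}. The main point is the proof of (1), which also allows $B_1$ in place of $B_{1/2}$.

Estimates of type (1) go back to Lin \cite{L} for linear equations, to Caffarelli \cite{C} for viscosity solutions, and to L.~Wang \cite{W} for parabolic equations. Global elliptic versions appear in \cite{LL,M}. In \cite{DK}, the positive part of the Hessian is bounded by quoting the measure estimates of \cite{C,W}, which rest on the Aleksandrov--Bakelman--Pucci (ABP) principle, a barrier, a cube decomposition, and an iteration. The negative part is then bounded by the inequality itself. We keep this second observation and replace the quoted estimates.

The simplest earlier proof of the measure estimate that we know is due to Mooney \cite{M}, for $f=0$. Sen \cite{Sen} recently extended it to parabolic equations. Mooney avoids coverings by showing that each doubling of the opening of the touching paraboloids captures a fixed fraction of the points not yet touched. This requires an envelope of $u$, a lemma ensuring that the new contact points are indeed new, a lower bound for the measure of the vertices, and an induction. Nascimento and Teixeira \cite{NT} combined these lemmas with an integration over all openings and found the sharp exponent in the plane. These three papers treat viscosity solutions and track the size of the exponent, neither of which we do here.

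Our argument never compares the contact sets of two openings. If $|u|\le1$, then the image of $\{D^2u\le hI\}$ under the map $x\mapsto x-Du(x)/h$ covers $B_1$ up to a layer of width $2h^{-1/2}$. We use that the Jacobian of this map is \emph{close to one} where $|D^2u|$ is small compared with $h$, and not merely that it is bounded. The leading terms in the area formula then cancel. If $g$ is the larger of $1$ and the top eigenvalue of $D^2u$, what remains is
\[
|\{g>h\}|\le\frac Nh\int_{\{g\le h\}}g\,dx+Ch^{-1/2}.
\]
Integrating this against $\delta h^{\delta-1}dh$ gives (1). The parabolic case is the same, with $-v_t$ as one more eigenvalue.

The individual ingredients have precedents. Sliding paraboloids is the form of the ABP method used by Cabr\'e \cite{Ca} and Savin \cite{Sa}, and our parabolic map is the variant of Tso's map \cite{T} used in \cite{YW,Sen}. Lemma \ref{le} is a version, with a boundary error, of \v{S}ver\'ak's theorem \cite{Sv} that the determinant restricted to positive definite matrices is quasiconvex. The closest argument to it that we know is in Cassese \cite[Lemma 4.1]{Cas}, for Lipschitz subharmonic functions. There the Jacobian is at most one, so the integral term above is absent. Integration over the openings appears in \cite{NT}, as mentioned, and the final absorption is of the kind used in Gehring's lemma \cite{G}.

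Section 2 fixes the notation and recalls two standard facts. Section 3 proves (1) and its parabolic counterpart, and Section 4 does the same for (2).

\section{Notation}

We use the conventions of \cite{DK}:
\begin{itemize}
\item $B_r=\{x\in\R^n:|x|<r\}$ and $Q_r=B_r\times(-r^2,0)$,
\item $Du$ and $D^2u$ are the gradient and the Hessian in the space variables,
\item $X=X^+-X^-$ is the decomposition of a symmetric matrix, or of a number, into its positive and negative parts, and $|X|=\Tr X^++\Tr X^-$,
\item $\|f\|_{L_p(\Omega)}=(\int_\Omega|f|^p)^{1/p}$, also when $0<p<1$,
\item $u\in W^2_p$ means $u,Du,D^2u\in L_p$, and $v\in W^{2,1}_p$ means $v,Dv,D^2v,v_t\in L_p$.
\end{itemize}

Beyond calculus, we need only the following two facts.

\emph{Area formula} (see \cite[Chapter 3]{EG}). Let $\Omega\subset\R^d$ be open and $T\in C^1(\Omega;\R^d)$. If $E\subset\Omega$ and $V\subset T(E)$ are measurable, then $|V|\le\int_E|\det DT|$.

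\emph{Approximation.} Let $1\le p<\infty$. Every $u\in W^2_p(B_1)$ is the limit in $W^2_p(B_1)$ of functions $u_k\in C^\infty(\overline{B_1})$ with $\|u_k\|_{L_\infty}\le\|u\|_{L_\infty}$. The same is true in $W^{2,1}_p(Q_1)$. It suffices to dilate slightly about the center of the domain and then mollify.

\section{\texorpdfstring{$W^{2,1}_\delta$ estimates}{W(2,1,delta) estimates} for the maximal operator}

\subsection{Elliptic Case}
The following theorem contains \cite[Theorem 3.1]{DK}.

\begin{thm}\label{te}
Let $f\in L_n(B_1)$, and let $u\in W^2_n(B_1)$ satisfy $-\P^+(D^2u)\le f$ a.e.\ in $B_1$. Then
\[
\|D^2u\|_{L_{\delta_0}(B_1)}\le C_0\big(\|f\|_{L_n(B_1)}+\|u\|_{L_\infty(B_1)}\big),
\]
where $\delta_0\in(0,1)$ and $C_0>0$ depend only on $n$, $\lambda$, and $\Lambda$.
\end{thm}

Let $\Omega\subset\R^d$ be a bounded open set, and let $M$ be a field of symmetric $d\times d$ matrices on $\Omega$. Both the elliptic and the parabolic proofs go through the inequality
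\begin{equation}\label{A}
\int_{\{M\le hI\}}\det\Big(I-\frac Mh\Big)\ge\big(1-2d\,h^{-1/2}\big)|\Omega|\quad\text{for all }h\ge1.
\end{equation}
The integrand is nonnegative on $\{M\le hI\}$, so \eqref{A} is automatic for $h\le4$. The first lemma establishes \eqref{A} and does not involve the equation.

\begin{lem}\label{le}
If $u\in C^\infty(\overline{B_1})$ and $|u|\le1$, then \eqref{A} holds with $\Omega=B_1$, $d=n$, and $M=D^2u$.
\end{lem}

\begin{proof}
Let $h>4$ and $r=1-2h^{-1/2}$. Given $y\in B_r$, let $x$ be a maximum point of $u-\frac h2|\cdot-y|^2$ in $\overline{B_1}$. Comparing the values at $x$ and $y$ gives
\[
\frac h2|x-y|^2\le u(x)-u(y)\le2,
\]
so $x\in B_1$. Hence $D^2u(x)\le hI$ and $y=T(x):=x-Du(x)/h$. Thus $B_r\subset T(\{M\le hI\})$. Since $DT=I-M/h$, the area formula shows that the integral in \eqref{A} is at least $r^n|B_1|\ge(1-2nh^{-1/2})|B_1|$.
\end{proof}

The second lemma converts \eqref{A} into integrability.

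\begin{lem}\label{lr}
Let $M$ be bounded and measurable and satisfy \eqref{A}. Suppose that
\begin{equation}\label{B}
\Tr M^-\le\kappa\Tr M^++F\quad\text{in }\Omega,
\end{equation}
where $\kappa\ge1$ is a constant, $F\ge0$, and $\|F\|_{L_d(\Omega)}\le1$. Then $\int_\Omega|M|^\delta\le C$ for some $\delta=\delta(d,\kappa)\in(0,1)$ and $C=C(d,\kappa,|\Omega|)$.
\end{lem}

\begin{proof}
Let $g$ be the maximum of $1$ and the largest eigenvalue of $M$. Then $\{M\le hI\}=\{g\le h\}$ for $h\ge1$, and \eqref{B} gives
\begin{equation}\label{e1}
|M|\le(1+\kappa)d\,g+F.
\end{equation}
Fix $h\ge1$. On $\{g\le h\}$, the eigenvalues of $I-M/h$ lie in $[0,1+|M|/h]$. Therefore, on this set,
\[
\det\Big(I-\frac Mh\Big)\le1+2^d\Big(\frac{|M|}h+\frac{|M|^d}{h^d}\Big)\le1+\frac Nh\,(g+F^d)
\]
for some $N=N(d,\kappa)\ge1$. The last step uses \eqref{e1} together with $(g/h)^d\le g/h$, $(F/h)^d\le F^d/h$, and $F\le g+F^d$. Inserting this bound in \eqref{A}, we get
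\[
\big(1-2d\,h^{-1/2}\big)|\Omega|\le|\{g\le h\}|+\frac Nh\int_{\{g\le h\}}g+\frac Nh.
\]
Since $|\Omega|-|\{g\le h\}|=|\{g>h\}|$, it follows that
\begin{equation}\label{e2}
|\{g>h\}|\le\frac Nh\int_{\{g\le h\}}g+C'h^{-1/2},\qquad C':=N+2d|\Omega|.
\end{equation}

Let $0<\delta<1/2$. Multiply \eqref{e2} by $\delta h^{\delta-1}$ and integrate over $h\in(1,\infty)$. Since
\[
\int_1^g\delta h^{\delta-1}dh=g^\delta-1\quad\text{and}\quad g\int_g^\infty h^{\delta-2}dh=\frac{g^\delta}{1-\delta},
\]
Fubini's theorem yields
\[
\int_\Omega g^\delta-|\Omega|\le\frac{N\delta}{1-\delta}\int_\Omega g^\delta+\frac{2C'\delta}{1-2\delta}.
\]
Take $\delta=1/(2N+1)\le1/3$, so that $N\delta/(1-\delta)=1/2$. As $g$ is bounded, the integral on the right can be absorbed, and $\int_\Omega g^\delta\le2|\Omega|+4C'$. We conclude by \eqref{e1} and $F^\delta\le1+F^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te}]
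Put $F_u=\lambda^{-1}(-\P^+(D^2u))^+$. Since $0\le\lambda F_u\le|f|$, it is enough to prove that
\begin{equation}\label{e3}
\|D^2u\|_{L_{\delta_0}(B_1)}\le C\big(\|F_u\|_{L_n(B_1)}+\|u\|_{L_\infty(B_1)}\big)
\end{equation}
for every $u\in W^2_n(B_1)$. Because $\P^+$ is Lipschitz, \eqref{e3} passes to the limit along the approximations of Section 2, and we may assume that $u\in C^\infty(\overline{B_1})$. By homogeneity, we may also assume that $|u|\le1$ and $\|F_u\|_{L_n(B_1)}\le1$. The matrix field $M=D^2u$ satisfies \eqref{A} by Lemma \ref{le}. By the definition of $\P^+$, it satisfies \eqref{B} with $\kappa=\Lambda/\lambda$ and $F=F_u$. Lemma \ref{lr} now gives \eqref{e3}.
\end{proof}

\begin{rem}
The argument also bounds the opening of touching paraboloids, which is the quantity estimated in \cite{C,M}. For $u$ smooth and normalized as above, let $\Theta(x)$ be the least $h\ge1$ such that
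\[
u(z)\le u(x)+Du(x)\cdot(z-x)+\frac h2|z-x|^2\quad\text{for all }z\in B_1.
\]
This function is bounded and lower semicontinuous, and $\Theta\ge g$. The points $x$ found in Lemma \ref{le} satisfy $\Theta(x)\le h$, so \eqref{A} holds with the integral restricted to $\{\Theta\le h\}$. The proof of Lemma \ref{lr}, with $\Theta$ in place of $g$, then gives $\int_{B_1}\Theta^{\delta_0}\le C$.
\end{rem}

\subsection{Parabolic Case}
The next theorem contains \cite[Theorem 3.4]{DK}, where the norms on the left are taken over $Q_{1/2}$.

\begin{thm}\label{tp}
Let $f\in L_{n+1}(Q_1)$, and let $v\in W^{2,1}_{n+1}(Q_1)$ satisfy $v_t-\P^+(D^2v)\le f$ a.e.\ in $Q_1$. Then
\[
\|v_t\|_{L_{\delta_1}(Q_1)}+\|D^2v\|_{L_{\delta_1}(Q_1)}\le C_1\big(\|f\|_{L_{n+1}(Q_1)}+\|v\|_{L_\infty(Q_1)}\big),
\]
where $\delta_1\in(0,1)$ and $C_1>0$ depend only on $n$, $\lambda$, and $\Lambda$.
\end{thm}

Only Lemma \ref{le} has to be replaced.

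\begin{lem}\label{lp}
If $v\in C^\infty(\overline{Q_1})$ and $|v|\le1$, then \eqref{A} holds with $\Omega=Q_1$, $d=n+1$, and
\[
M=\begin{pmatrix}D^2v&0\\0&-v_t\end{pmatrix}.
\]
\end{lem}

\begin{proof}
Let $h>4$, $r=1-2h^{-1/2}$, $w=v/h$, and $V=B_r\times(-1+1/h,-1/h)$. Given $(y,s)\in V$, consider
\[
\varphi(x,t)=w(x,t)-\frac12|x-y|^2+t-s.
\]
Since $|w|\le1/h$, we have $\varphi(\cdot,-1)<0$ in $\overline{B_1}$ and $\varphi(y,0)>0$. Hence there is a first time $t\in(-1,0)$ at which the maximum of $\varphi(\cdot,t)$ over $\overline{B_1}$ equals zero. Let $x$ be a maximum point. From $\varphi(x,t)\ge\varphi(y,t)$ we get $|x-y|\le2h^{-1/2}$, so $x\in B_1$. Thus, at $(x,t)$,
\[
D^2\varphi\le0,\qquad\varphi_t\ge0,\qquad D\varphi=0,\qquad\varphi=0.
\]
The two inequalities say that $M(x,t)\le hI$. The two equalities say that
\[
(y,s)=T(x,t):=\Big(x-Dw,\ t+w-\frac12|Dw|^2\Big).
\]
Therefore $V\subset T(\{M\le hI\})$.

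Regarding $Dw$ and $Dw_t$ as columns, we have
\[
DT=\begin{pmatrix}I&0\\(Dw)^{\top}&1\end{pmatrix}
\begin{pmatrix}I-D^2w&-Dw_t\\0&1+w_t\end{pmatrix},
\]
so $\det DT=\det(I-M/h)$. By the area formula, the integral in \eqref{A} is at least
\[
|V|=r^n(1-2/h)|Q_1|\ge r^{n+1}|Q_1|\ge\big(1-2(n+1)h^{-1/2}\big)|Q_1|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tp}]
Put $\lambda'=\min\{\lambda,1\}$, $\Lambda'=\max\{\Lambda,1\}$, and $F_v=(v_t-\P^+(D^2v))^+/\lambda'$, so that $0\le\lambda'F_v\le|f|$. As in the elliptic case, it suffices to bound the left-hand side by a constant when $v\in C^\infty(\overline{Q_1})$, $|v|\le1$, and $\|F_v\|_{L_{n+1}(Q_1)}\le1$. By the definition of $F_v$,
\[
(v_t)^++\lambda\Tr(D^2v)^-\le(v_t)^-+\Lambda\Tr(D^2v)^++\lambda'F_v.
\]
Hence the matrix field $M$ of Lemma \ref{lp} satisfies \eqref{B} with $\kappa=\Lambda'/\lambda'$ and $F=F_v$. Since $|M|=|v_t|+|D^2v|$, Lemmas \ref{lp} and \ref{lr} give the result.
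\end{proof}

\section{\texorpdfstring{$W^{2,1}_1$ estimates}{W(2,1,1) estimates} for the minimal operator}

Let $K=B_{1/2}\times(-2/3,-1/3)$. The following is \cite[Theorem 4.1]{DK}.

\begin{thm}\label{tl}
Let $\lambda<\Lambda$ and $f\in L_1(Q_1)$, and let $v\in W^{2,1}_1(Q_1)$ satisfy $v_t-\P^-(D^2v)\le f$ a.e.\ in $Q_1$. Then
\[
\|v_t\|_{L_1(K)}+\|D^2v\|_{L_1(K)}\le C_2\big(\|f\|_{L_1(Q_1)}+\|v\|_{L_1(Q_1)}\big),
\]
where $C_2>0$ depends only on $n$, $\lambda$, and $\Lambda$.
\end{thm}

Taking $v$ and $f$ independent of $t$, we recover estimate (2).

\begin{cor}
Let $\lambda<\Lambda$ and $f\in L_1(B_1)$, and let $u\in W^2_1(B_1)$ satisfy $-\P^-(D^2u)\le f$ a.e.\ in $B_1$. Then
\[
\|D^2u\|_{L_1(B_{1/2})}\le3C_2\big(\|f\|_{L_1(B_1)}+\|u\|_{L_1(B_1)}\big).
\]
\end{cor}

As in \cite{DK}, the starting point is the identity
\[
\P^-(X)=a\Tr X-b|X|,\qquad a=\frac{\Lambda+\lambda}2,\quad b=\frac{\Lambda-\lambda}2.
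\]
The duality lemma used there can be dropped. We simply localize the integration that Dong and Kitano perform on the torus in \cite[Section 4.3]{DK}.

\begin{proof}[Proof of Theorem \ref{tl}]
Fix $\eta\in C_0^\infty(Q_1)$ with $0\le\eta\le1$ and $\eta=1$ in $K$. The hypothesis reads $b|D^2v|\le f-v_t+a\Delta v$. Multiplying by $\eta$ and integrating by parts, we obtain
\[
b\int_{Q_1}\eta|D^2v|\le\int_{Q_1}\eta f+\int_{Q_1}v\,(\eta_t+a\Delta\eta).
\]
The hypothesis also gives $(v_t)^+\le|f|+\lambda|D^2v|$. Since $|v_t|=2(v_t)^+-v_t$,
\[
\int_{Q_1}\eta|v_t|\le2\int_{Q_1}\eta\big(|f|+\lambda|D^2v|\big)+\int_{Q_1}v\,\eta_t.
\]
As $b>0$, these two inequalities imply the estimate.
\end{proof}

\end{document}
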